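\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\K{\mathcal K}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\Q{\mathcal Q}
\def\NN{\mathbf N}
\def\ep{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Lebesgue points along convex sets]{Lebesgue points of Sobolev functions along arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the differentiation of integrals of Sobolev and Besov functions over arbitrary convex sets. We prove that functions in $H^{s,p}(\R^n)$ are differentiated quasi-everywhere exactly when $n-sp<\min\{p,2\}$, and that the same condition characterizes a pointwise bound of the maximal function by a potential. In the range where the Nikodym maximal estimate is available, we also settle almost everywhere differentiation on the critical line $s=n/p-1$ and bound the dimension of the exceptional set.
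\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Lebesgue's theorem states that a locally integrable function on $\R^n$ satisfies
\begin{equation}\label{leb}
\lim_{K\ni x,\ \diam K\to0}\ \fint_K|f(y)-f(x)|\,dy=0
\end{equation}
for almost every $x$, when $K$ runs through balls. Smoothness makes the exceptional set smaller. Let $G_s$ be the Bessel kernel, and for $1<p<\infty$ let $H^{s,p}$ be the space of potentials $f=G_s*g$ with norm $\|g\|_{L^p}$. Thus $H^{1,p}=W^{1,p}$. The associated capacity is
$$C_{s,p}(E)=\inf\{\|g\|_{L^p}^p:\ g\ge0,\ G_s*g\ge1\text{ on }E\}.$$
For $f\in H^{s,p}$, \eqref{leb} holds quasi-everywhere, that is, outside a set of capacity zero (see Federer and Ziemer \cite{FZ} and \cite[Chapter 6]{AH}). Such a set has Hausdorff dimension at most $n-sp$. Behind this result is the estimate
\begin{equation}\label{A1}
\fint_{B(x,r)}G_s*g\le C\,G_s*g(x),\qquad g\ge0,\quad 0<r\le1,
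\end{equation}
which holds because $G_s$ satisfies a local $A_1$ condition. We refer to Hoang, Moen, and P\'erez \cite{HMP} for the $A_1$ property of potentials, and for the passage from pointwise bounds by potentials to two weight Sobolev inequalities.

The situation changes when $K$ may be a box of any shape and orientation. As Zygmund observed, Nikodym's set \cite{Nik} shows that \eqref{leb} then fails even for characteristic functions (see \cite{Guz}). Aimar, Forzani, and Naibo \cite{AFN} studied how much smoothness restores it. They proved almost everywhere differentiation for the Besov space $B^s_{p,1}$ when $s\ge(n-1)/p$, and they gave counterexamples when $s<n/p-1$. Naibo \cite{Nai} refined the positive results in terms of Bessel capacities. Murcko \cite{Mur} connected the problem with the Nikodym maximal operator. Estimates for that operator give positive results for $s>n/p-1$ in the range of $p$ where they are known, but their $\ep$-loss keeps them away from the line $s=n/p-1$. Related differentiation theorems appear in \cite{BDPR,DP}.

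Three questions arise. For which $s$ and $p$ does the quasi-everywhere theorem survive for arbitrary boxes? What happens on the critical line? How large is the exceptional set when it has measure zero but positive capacity? We answer the first question completely. Our results on the other two take the Nikodym estimate as an input.

\subsection{The maximal operator and the main results}
Throughout, $n\ge2$, functions are real valued, and $K$ denotes a compact convex set with nonempty interior. We call $x$ a \emph{convex Lebesgue point} of $f$ if, for some $c\in\R$,
$$\lim_{\rho\to0}\ \sup\Big\{\fint_K|f-c|:\ x\in K,\ \diam K<\rho\Big\}=0.$$
We write $S(f)$ for the set of all other points. Every $K$ lies in a box of comparable volume and diameter, so the definition is unchanged if only boxes are allowed. The relevant maximal operator is
$$\K f(x)=\sup\Big\{\fint_K|f|:\ x\in K,\ \diam K<1\Big\}.$$
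It is unbounded on $L^p$ for every $p<\infty$. Our main theorem says when it is controlled by a potential.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $0<s\le n/p$. The following are equivalent.
\begin{enumerate}
\item[(a)] $n-sp<\min\{p,2\}$.
\item[(b)] There is a constant $C$ such that for every $f\in H^{s,p}$ there is $h\ge0$ with $\|h\|_{L^p}\le C\|f\|_{H^{s,p}}$ and
$$\K f(x)\le G_s*h(x)\quad\text{for every }x\in\R^n.$$
\item[(c)] $C_{s,p}(S(f))=0$ for every $f\in H^{s,p}$.
\end{enumerate}
\end{theorem}

When $n-sp<1$, functions in $H^{s,p}$ have traces on all lines. The point of the positive part is the range $1\le n-sp<\min\{p,2\}$, in which $f$ may be identically infinite on uncountably many segments.

Since (b) holds at every point, $\K$ inherits every trace inequality for $H^{s,p}$.

\begin{corollary}
Let $1<p<\infty$, $0\le n-sp<\min\{p,2\}$ and $0<q<\infty$, and let $\mu$ be a Borel measure. If $g\mapsto G_s*g$ maps $L^p$ to $L^q(\mu)$ with norm $A$, then
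$$\|\K f\|_{L^q(\mu)}\le CA\|f\|_{H^{s,p}}.$$
The same is true with $L^{q,\infty}(\mu)$ in place of $L^q(\mu)$.
\end{corollary}

\begin{remark}
For $n\ge3$ and $s=1$ one cannot take $h=C(|f|+|\nabla f|)$. If $f$ is a bump of height one and radius $\ep$ at the origin and $|x|=1/2$, then $\K f(x)\ge c\ep$, while the potential of this $h$ at $x$ is $O(\ep^{n-1})$.
\end{remark}

Theorem \ref{main} rests on an inequality for measures. We say that a Borel map $v:\R^n\to\R^n$ is \emph{admissible} if $|v(x)|\in\{1,\frac12,\frac14,\dots\}$ for all $x$. For a finite measure $\nu$ and any Borel vector field $v$, define $\nu_v$ by
$$\int\varphi\,d\nu_v=\int\fint_{-1}^1\varphi(x+tv(x))\,dt\,d\nu(x).$$
In words, the mass at each point is spread over a segment centered at that point. Many segments may cross at one place, but the energy stays under control.

\begin{lemma}\label{sweep}
Let $1<p<\infty$ and $0\le n-sp<\min\{p,2\}$. For every finite measure $\nu$ and every admissible $v$,
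$$\|G_s*\nu_v\|_{L^{p'}}\le C\|G_s*\nu\|_{L^{p'}},$$
where $C$ depends only on $n$, $s$, and $p$.
\end{lemma}

For $n-sp\ge2$ the problem involves the Nikodym maximal operator $\mathcal N_\delta$. This is the supremum of the averages of $|F|$ over the cylinders of length $1$ and radius $\delta$ centered at a point. For $1<p_0\le m$, let $\NN(m,p_0)$ be the statement that
$$\|\mathcal N_\delta F\|_{L^{p_0}(\R^m)}\le C_\ep\,\delta^{1-\frac m{p_0}-\ep}\|F\|_{L^{p_0}(\R^m)},\qquad 0<\delta\le1,\quad\ep>0.$$
C\'ordoba \cite{Cor} proved $\NN(2,2)$, and Wolff \cite{Wol} proved $\NN(m,\frac{m+2}2)$. Tao \cite{Tao} showed that these statements are equivalent to the corresponding Kakeya maximal estimates.

Two recent preprints go further. The Kakeya maximal estimate of \cite{O1} gives $\NN(3,3)$. The local smoothing theorem of \cite{O2}, reported in \cite{HJ,Kul}, gives $\NN(m,m)$ for every $m$ by the known implications (see \cite{Tao}). We have not checked these preprints, so we display $\NN$ as a hypothesis wherever it is used. Theorem \ref{main} does not use it.

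\begin{theorem}\label{besov}
Let $1\le p<\infty$, $s>0$, and $0<q\le\infty$.
\begin{enumerate}
\item[(i)] Suppose that $s<n/p-1$, or that $s=n/p-1$ and $q>1$. Then there is $f\ge0$ in $B^s_{p,q}$ whose averages over boxes shrinking to $x$ have upper limit $+\infty$ at every $x\in\R^n$.
\item[(ii)] Suppose that $\NN(n,p_0)$ holds and $p<p_0$. Then
\begin{equation}\label{endpt}
\|\K f\|_{L^p}\le C\|f\|_{B^{n/p-1}_{p,1}},
\end{equation}
and $|S(f)|=0$ for every $f\in B^s_{p,q}$ in all cases not covered by {\rm(i)}.
\end{enumerate}
\end{theorem}

The new part of (ii) is the critical line; for $s>n/p-1$ it follows by the approach of \cite{Mur}. By Wolff's theorem, the classification is unconditional for $p<(n+2)/2$. With $\NN(n,n)$ it covers all $p$. Indeed, if $p\ge n$, then a function in $B^s_{p,q}$ belongs locally to $B^s_{r,q}$ for some $r<n$ with $s>n/r-1$.

For the exceptional set we have the following.

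\begin{theorem}\label{dim}
Let $1<p<\infty$, $s>0$, and $2\le\beta:=n-sp<p$. Suppose that $\NN(m,m)$ holds for $m=\lfloor\beta\rfloor$ and $m=\lfloor\beta\rfloor+1$. Then every $f\in H^{s,p}$ satisfies
\begin{equation}\label{dimbd}
\dim_HS(f)\le\lfloor\beta\rfloor+\frac{\beta-\lfloor\beta\rfloor}{\min\{1,\,p-\lfloor\beta\rfloor\}}.
\end{equation}
In particular, $\dim_HS(f)\le n-sp$ whenever the interval $[\beta,p]$ contains an integer.
\end{theorem}

\begin{remark}
The bound $n-sp$ is best possible, since a potential can be infinite on any compact set of finite $\mathcal H^{n-sp}$ measure \cite[Chapter 5]{AH}. If $\beta>2$ and $[\beta,p]$ contains no integer, we do not know whether \eqref{dimbd} can be lowered to $n-sp$.
\end{remark}

For first order spaces, published Nikodym estimates suffice for the following statement.

\begin{corollary}\label{first}
Let $1<p\le n$.
\begin{enumerate}
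\item[(i)] $|S(f)|=0$ for all $f\in W^{1,p}(\R^n)$ if and only if $p>n/2$.
\item[(ii)] $C_{1,p}(S(f))=0$ for all $f\in W^{1,p}(\R^n)$ if and only if $p>\max\{n/2,\,n-2\}$.
\item[(iii)] If $n\ge3$ and $\nabla f$ belongs locally to the Lorentz space $L^{n/2,1}$, then $|S(f)|=0$.
\end{enumerate}
\end{corollary}

The two thresholds agree for $n\le4$ and differ for $n\ge5$.

Section \ref{proofs} contains the proofs of Lemma \ref{sweep}, Theorem \ref{besov}(i), and Theorem \ref{main}. Theorem \ref{dim} is proved in Section \ref{dimsec}. In Section \ref{endsec} we remove the $\ep$-loss from the Nikodym estimate and deduce Theorem \ref{besov}(ii) and Corollary \ref{first}.

\section{Proof of the main theorem}\label{proofs}

We first collect some preliminaries. Balls are closed, measures are nonnegative, and
$$\beta=n-sp,\qquad a=p'-1=\frac1{p-1}.$$
Let $\D_k$ be the family of dyadic cubes of side $2^{-k}$. For $q>1$ put
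\begin{equation}\label{norm}
\|\mu\|_{k,q}^q=\sum_{Q\in\D_k}\mu(Q)^q\approx\int\mu(B(x,2^{-k}))^{q-1}\,d\mu(x).
\end{equation}
Wolff's inequality (\cite{HW}, \cite[Theorem 4.5.2]{AH}) states that for $1<p<\infty$ and $0<sp\le n$,
\begin{equation}\label{wolff}
\|G_s*\mu\|_{L^{p'}}^{p'}\approx\E(\mu):=\sum_{k\ge0}2^{k\beta a}\|\mu\|_{k,p'}^{p'}.
\end{equation}
We also use two facts from \cite[Chapter 2]{AH}. A compact set has positive capacity if and only if it carries a nonzero measure with $G_s*\mu\in L^{p'}$. If $C_{s,p}(E)=0$, then $G_s*g=\infty$ on $E$ for some $g\ge0$ in $L^p$.

A convex set may be enlarged slightly without much change in the average, so $\K f$ is lower semicontinuous. For the same reason
$$\omega f(x)=\inf_{c\in\mathbb Q}\ \lim_{\rho\to0}\ \sup\Big\{\fint_K|f-c|:\ x\in K,\ \diam K<\rho\Big\}$$
is a Borel function. We have $S(f)=\{\omega f>0\}$, and
\begin{equation}\label{osc}
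\omega f\le\K(f-\varphi)\quad\text{for every continuous }\varphi.
\end{equation}

Next we pass from convex sets to segments. For a Borel function $u\ge0$, let
$$A_wu(x)=\fint_{-1}^1u(x+tw)\,dt.$$
If $x\in K$ and $R(\theta)$ is the radial function of $K$ about $x$, then
$$\int_Ku\le\int_{\mathbb S^{n-1}}R(\theta)^{n-1}\int_0^{R(\theta)}u(x+t\theta)\,dt\,d\theta,\qquad |K|=\frac1n\int_{\mathbb S^{n-1}}R(\theta)^n\,d\theta.$$
Rounding $R(\theta)$ up to a power of two, we obtain
\begin{equation}\label{seg}
\K u\le4n\sup_{w\in V}A_wu,\qquad V=\{w:\ |w|\in\{1,\tfrac12,\tfrac14,\dots\}\}.
\end{equation}

\begin{lemma}\label{dual}
Let $\nu$ be a finite measure such that $\|G_s*\nu_v\|_{L^{p'}}\le B$ for every admissible $v$. Then $\int\K f\,d\nu\le4nB\|f\|_{H^{s,p}}$.
\end{lemma}

\begin{proof}
Write $f=G_s*g$ and $u=G_s*|g|$. The function $u$ is lower semicontinuous, and by Fatou's lemma so is $(x,w)\mapsto A_wu(x)$. Hence the supremum in \eqref{seg} may be taken over a dense sequence $w_1,w_2,\dots$ in $V$. Given $N$, let $v(x)$ be the first of $w_1,\dots,w_N$ that maximizes $A_{w_i}u(x)$. Then $v$ is admissible, and
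$$\int\max_{i\le N}A_{w_i}u\,d\nu=\int u\,d\nu_v=\int|g|\,(G_s*\nu_v)\le B\|g\|_{L^p}.$$
Let $N\to\infty$.
\end{proof}

The next lemma is the key step. It is a substitute for \eqref{A1}: a measure made of long segments satisfies an $A_1$ condition along every shorter segment. The decomposition by angle in its proof is that of C\'ordoba \cite{Cor}.

\begin{lemma}\label{key}
Let $\kappa<\min\{p,2\}$, $x\in\R^n$, $|w|=\ell>0$, and $r>0$. Let $\nu$ be a finite measure and $v$ a Borel vector field with $|v|\ge\ell$ $\nu$-almost everywhere. Then
$$\fint_{-1}^1\nu_v(B(x+tw,r))^a\,dt\le C\sum_j2^{-j\kappa a}\,\nu_{4v}(B(x,3\cdot2^jr))^a.$$
The sum is over $j=0$ and those $j\ge1$ with $2^jr<2\ell$, and $C$ depends only on $p$ and $\kappa$.
\end{lemma}

\begin{proof}
If $r\ge\ell$, then $B(x+tw,r)\subset B(x,2r)$ and $\nu_v\le4\nu_{4v}$, so the term $j=0$ suffices.

Suppose that $r<\ell$. Put $I=x+[-1,1]w$ and $J_z=z+[-1,1]v(z)$. Only the points $z$ with $\operatorname{dist}(I,J_z)\le r$ contribute to the left side. Let $\theta(z)\in[0,\pi/2]$ be the angle between $I$ and $J_z$, and divide these points into the classes
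$$Z_0=\{\ell\sin\theta\le r\},\qquad Z_j=\{2^{j-1}r<\ell\sin\theta\le2^jr\},\quad j\ge1.$$
If $Z_j$ is not empty, then $2^jr<2\ell$. Define
$$\Lambda_j=r\int_{Z_j}\frac{d\nu(z)}{|v(z)|},\qquad g_j(t)=r\int_{Z_j}\mathbf 1_{\{\operatorname{dist}(x+tw,J_z)\le r\}}\frac{d\nu(z)}{|v(z)|}.$$
A ball of radius $r$ contains at most the fraction $r/|v(z)|$ of $J_z$. Therefore
$$\nu_v(B(x+tw,r))\le\sum_jg_j(t).$$

Clearly $g_j\le\Lambda_j$. If $z\in Z_j$ and $j\ge1$, the set of $t$ with $\operatorname{dist}(x+tw,J_z)\le r$ has measure at most $2r/(\ell\sin\theta)\le2^{2-j}$. Thus $\fint_{-1}^1g_j\le2^{1-j}\Lambda_j$ for all $j\ge0$. We use Jensen's inequality if $a\le1$, and $g_j^a\le\Lambda_j^{a-1}g_j$ if $a>1$, to get
\begin{equation}\label{gj}
\fint_{-1}^1g_j^a\le2\cdot2^{-j\min\{1,a\}}\Lambda_j^a.
\end{equation}

We now show that the segments of class $j$, once extended, pass near $x$. Let $z\in Z_j$ and $e=v(z)/|v(z)|$. Choose $y\in I$ and $y'\in J_z$ with $|y-y'|\le r$. The point $y''=y'+\langle x-y,e\rangle e$ lies on the line of $J_z$ and satisfies
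$$|y''-x|\le r+\ell\sin\theta\le2^{j+1}r,\qquad|y''-z|\le|v(z)|+\ell\le2|v(z)|.$$
Since $2^jr<2|v(z)|$, the segment $y''+[-2^jr,2^jr]e$ is contained in both $z+[-4,4]v(z)$ and $B(x,3\cdot2^jr)$. Integrating over $Z_j$ gives
$$\nu_{4v}(B(x,3\cdot2^jr))\ge2^{j-2}\Lambda_j.$$
We insert this in \eqref{gj} and note that $a+\min\{1,a\}=a\min\{p,2\}$. The result is
$$\fint_{-1}^1g_j^a\le C\,2^{-ja\min\{p,2\}}\,\nu_{4v}(B(x,3\cdot2^jr))^a.$$
The lemma follows from $(\sum_jg_j)^a\le C_\ep\sum_j2^{j\ep a}g_j^a$ with $\ep=\min\{p,2\}-\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sweep}]
We order the segments by length and absorb, as in the classical $TT^*$ treatment of linearized maximal operators. Let $\E_N$ be the part of the sum \eqref{wolff} with $k\le N$. Let $A_N$ be the least constant such that
$$\E_N(\nu_v)\le A_N\E_N(\nu)$$
for all finite $\nu$ and admissible $v$. It is finite, because $\|\nu_v\|_{k,p'}\le\|\nu_v\|_{0,p'}\le C\|\nu\|_{0,p'}$ for $k\ge0$.

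The dilation $x\mapsto x/4$ changes each $\|\mu\|_{k,p'}$ by a factor between $1$ and $4^n$. It sends $\nu_{4v}$ to $\tilde\nu_{\tilde v}$, where $\tilde\nu$ is the image of $\nu$ and $\tilde v(x)=v(4x)$ is admissible. Hence
\begin{equation}\label{dil}
\E_N(\nu_{4v})\le CA_N\E_N(\nu).
\end{equation}

Let $\sigma_i$ be the part of $\nu_v$ that comes from $\{|v|=2^{-i}\}$, and let $\sigma^i=\sigma_0+\dots+\sigma_i$. Nonnegative numbers $c_i$ satisfy
$$\Big(\sum_ic_i\Big)^{1+a}\le(1+a)\sum_ic_i(c_0+\dots+c_i)^a.$$
We apply this with $c_i=\sigma_i(Q)$ and sum over $Q\in\D_k$. With $r=\sqrt n\,2^{-k}$ we obtain
$$\|\nu_v\|_{k,p'}^{p'}\le p'\sum_i\int_{\{|v|=2^{-i}\}}\fint_{-1}^1\sigma^i\big(B(x+tv(x),r)\big)^a\,dt\,d\nu(x).$$
Fix $\kappa$ with $\beta<\kappa<\min\{p,2\}$. Lemma \ref{key} applies to the inner integral, with $w=v(x)$ and with $\nu$ restricted to $\{|v|\ge2^{-i}\}$. Only indices $j\le k$ occur, so
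$$\|\nu_v\|_{k,p'}^{p'}\le C\sum_{j=0}^k2^{-j\kappa a}\int\nu_{4v}\big(B(x,3\sqrt n\,2^{j-k})\big)^a\,d\nu(x).$$
We split the last integral over the cubes of $\D_{k-j}$ and use H\"older's inequality with $ap=p'$. This bounds it by $C\|\nu\|_{k-j,p'}\|\nu_{4v}\|_{k-j,p'}^a$. Now multiply by $2^{k\beta a}$, sum over $k\le N$, and put $l=k-j$:
\begin{align*}
\E_N(\nu_v)&\le C\sum_{j\ge0}2^{-j(\kappa-\beta)a}\sum_{l=0}^N2^{l\beta a}\|\nu\|_{l,p'}\|\nu_{4v}\|_{l,p'}^a\\
&\le C\,\E_N(\nu)^{1/p'}\E_N(\nu_{4v})^{1/p}.
\end{align*}
By \eqref{dil}, $A_N\le CA_N^{1/p}$ with $C$ independent of $N$. So the constants $A_N$ are bounded, and \eqref{wolff} completes the proof.
\end{proof}

Both of our counterexamples use the following observation.

\begin{lemma}\label{blow}
Let $f\ge0$ be lower semicontinuous and locally integrable. Suppose that $A_wf(x)=\infty$ for arbitrarily short vectors $w\neq0$. Then the averages of $f$ over boxes shrinking to $x$ have upper limit $+\infty$. In particular $x\in S(f)$.
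\end{lemma}

\begin{proof}
Fix such a $w$, and let $U$ be a unit cube in $w^\perp$ centered at the origin. The average of $f$ over the box $x+[-1,1]w+\eta U$ is $\int_UA_wf(x+\eta u)\,du$. By Fatou's lemma it tends to infinity as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}(i)]
Let $\varphi\in C_c^\infty(\R^n)$ be nonnegative and equal to $1$ on the unit ball, and put
$$f_0(x)=\sum_{j\ge1}j^{-1}2^j\varphi(2^jx).$$
For an integer $M>s$, the differences of order $M$ satisfy
$$\|\Delta_h^M[\varphi(2^j\cdot)]\|_{L^p}\le C2^{-jn/p}\min\{1,2^j|h|\}^M.$$
Since $s>0$, it follows that $\|f_0\|_{B^s_{p,q}}$ is at most a constant times the $\ell^q$ norm of the sequence $j^{-1}2^{j(1+s-n/p)}$. This is finite under our hypotheses.

Since $\sum j^{-1}=\infty$, the integral of $f_0$ over any segment containing the origin is infinite. Let $(y_i)$ be dense in $\R^n$ and $f=\sum_i2^{-i}f_0(\cdot-y_i)$. Then $f\in B^s_{p,q}$, and Lemma \ref{blow} applies at every point.
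\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{{\rm(a)} implies {\rm(b)}.} By Lemmas \ref{sweep} and \ref{dual} and monotone convergence,
\begin{equation}\label{test}
\int(\K f)\,\psi\le B\|G_s*\psi\|_{L^{p'}},\qquad 0\le\psi\in L^{p'},
\end{equation}
where $B=C\|f\|_{H^{s,p}}$. Consider the set
$$\mathcal C=\{u\in L^p:\ u\le G_s*h\text{ a.e. for some }h\ge0\text{ with }\|h\|_{L^p}\le B\}.$$
It is convex, and it is closed because balls of $L^p$ are weakly compact.

Let $u_N=\min\{\K f,N\}\mathbf 1_{B(0,N)}$. If $u_N\notin\mathcal C$, the Hahn--Banach theorem gives $\psi\in L^{p'}$ with
$$\int u_N\psi>\sup_{u\in\mathcal C}\int u\psi.$$
As $\mathcal C$ contains all nonpositive functions in $L^p$, we must have $\psi\ge0$. The supremum then equals $B\|G_s*\psi\|_{L^{p'}}$, contradicting \eqref{test}. Thus $u_N\le G_s*h_N$ almost everywhere, with $h_N\ge0$ and $\|h_N\|_{L^p}\le B$.

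A weak subsequential limit $h$ of the $h_N$ satisfies $\K f\le G_s*h$ almost everywhere. By lower semicontinuity and \eqref{A1}, at every point
$$\K f(x)\le\liminf_{r\to0}\fint_{B(x,r)}\K f\le C\,G_s*h(x).$$

\medskip
\emph{{\rm(b)} implies {\rm(c)}.} By \eqref{osc} and the definition of capacity,
$$C_{s,p}(\{\omega f>\lambda\})\le C\lambda^{-p}\|f-\varphi\|_{H^{s,p}}^p$$
for every Schwartz function $\varphi$ and every $\lambda>0$. The right side can be made arbitrarily small.

\medskip
\emph{{\rm(c)} implies {\rm(a)}.} If $\beta\ge p$, then $s\le n/p-1$. Since $B^s_{p,\min\{p,2\}}\subset H^{s,p}$, Theorem \ref{besov}(i) gives $f\in H^{s,p}$ with $S(f)=\R^n$.

It remains to treat $2\le\beta<n$. We will take the product of a planar Nikodym set with a Cantor set $\Gamma\subset\R^{n-2}$, chosen so that $[0,1]^2\times\Gamma$ only just has positive capacity.

By Nikodym's theorem \cite{Nik}, there is a Borel null set $Z\subset\R^2$ such that almost every $x\in[0,1]^2$ lies on a line whose intersection with the square is contained in $Z\cup\{x\}$. Let $U=[\frac14,\frac34]^2$. The set
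$$\{(x,\theta)\in U\times\mathbb S^1:\ x+t\theta\in Z\text{ for a.e. }|t|\le\tfrac14\}$$
is Borel, and almost all of its sections over $U$ are nonempty. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} gives a measurable selection $\theta(x)$, which we make Borel by changing it on a null set.

The image of Lebesgue measure on $U\times[-\frac14,\frac14]$ under $(x,t)\mapsto x+t\theta(x)$ is carried by $Z$. By inner regularity it is carried by an increasing union of nonempty compact null sets $Z_i$. Hence there is a compact set $F\subset U$ of positive area such that
\begin{equation}\label{nik}
x+t\theta(x)\in\bigcup_iZ_i\quad\text{for every }x\in F\text{ and a.e. }|t|\le\tfrac14.
\end{equation}

Let $4^k\ep_i(k)$ be the number of dyadic squares of side $2^{-k}$ that meet $Z_i$. Then $\ep_i(k)$ is nondecreasing in $i$, and it tends to zero as $k\to\infty$. Choose positive integers $k_1\le k_2\le\cdots$ such that
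$$\ep_i(k)^a\le2^{-i}\ \text{ for }k\ge k_i,\qquad e^{-1/(ak_1)}\ge2^{\beta-n}.$$
Define $\eta_k>0$ by
$$\eta_k^a=c\sum_{i\ge1}2^{-i}k_i^{-1}e^{-k/k_i},$$
where $c$ is chosen so that $\eta_0=1$. Then $2^{\beta-n}\le\eta_{k+1}/\eta_k\le1$ and $\sum_k\eta_k^a<\infty$. On the other hand, for every $i$,
\begin{equation}\label{div}
\sum_k\Big(\frac{\eta_k}{\ep_i(k)}\Big)^a\ge c\sum_{j\ge i}\ \sum_{k\ge k_j}k_j^{-1}e^{-k/k_j}=\infty.
\end{equation}

The sequence $\xi_k=k(\beta-2)-\log_2\eta_k$ starts at $0$ and has increments in $[0,n-2]$. So $m_k=2^{\lfloor\xi_k\rfloor}$ satisfies
$$m_{k+1}/m_k\in\{1,2,4,\dots,2^{n-2}\},\qquad 4^km_k\approx2^{k\beta}/\eta_k.$$
Starting from $[0,1]^{n-2}$, we keep $m_{k+1}/m_k$ closed dyadic children of each cube kept in generation $k$. Let $\Gamma$ be the limit set and $\gamma$ its natural probability measure.

The product $\mu$ of area measure on $F$ with $\gamma$ satisfies $\mu(Q)\le C(4^km_k)^{-1}$ for $Q\in\D_k$. Thus $\E(\mu)\le C\sum_k\eta_k^a<\infty$, and $C_{s,p}(F\times\Gamma)>0$.

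The set $Z_i\times\Gamma$ meets at most $C\ep_i(k)4^km_k$ cubes of $\D_k$. By H\"older's inequality, every probability measure $\mu'$ on it has
$$2^{k\beta a}\|\mu'\|_{k,p'}^{p'}\ge c\,(\eta_k/\ep_i(k))^a.$$
Its energy is infinite by \eqref{div}. Hence $\bigcup_iZ_i\times\Gamma$ has capacity zero.

Choose $g\ge0$ in $L^p$ such that $f=G_s*g$ is infinite on this set. By \eqref{nik} and Lemma \ref{blow}, $F\times\Gamma\subset S(f)$. So (c) fails.
\end{proof}

\begin{remark}
The last example shows that extending segments can turn a set of capacity zero into one of positive capacity. The corresponding question for Hausdorff dimension is due to Keleti \cite{Kel}, who showed that the dimension does not increase in the plane.
\end{remark}

\section{The dimension of the exceptional set}\label{dimsec}

For $\beta\ge2$ we replace Lemma \ref{sweep} by an estimate with an $\ep$-loss. It comes from projecting to a lower dimension, with the averaging argument used in the potential theoretic proof of Marstrand's theorem (see \cite{Mat}).

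\begin{lemma}\label{proj}
Let $2\le m\le n$, and assume $\NN(m,m)$. Let $\nu$ be a probability measure on $\R^n$ with $\nu(B(x,r))\le C_0r^b$ for all $x$ and $r$. Then for every $\ep>0$,
$$\|\nu_v\|_{k,m'}\le C\,2^{-k(\min\{b,m\}/m-\ep)},\qquad k\ge0,$$
with $C$ independent of $k$ and of the admissible field $v$.
\end{lemma}

\begin{proof}
Put $\delta=2^{-k}$. We first work in $\R^m$. Given $F=\sum_{Q\in\D_k}c_Q\mathbf 1_Q\ge0$, let
$$c_Q^*=\sup\{A_wF(x):\ x\in Q,\ |w|\le1\},\qquad\tilde F(x)=\sup_{B(x,(\sqrt m+1)\delta)}F.$$
Then $\|\tilde F\|_{L^m}\le C\|F\|_{L^m}$.

Let $x,x'\in Q$. If $|w|\le\delta$, then $A_wF(x)\le\tilde F(x')$. Otherwise choose $0\le i\le k$ with $|w|\le2^{-i}<2|w|$. Then $A_wF(x)$ is at most twice the average of $\tilde F$ over the cylinder with center $x'$, direction $w$, radius $\delta$, and length $2^{1-i}$. Applying $\NN(m,m)$ at each of these $k+1$ lengths, we get
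\begin{equation}\label{disc}
\|c^*\|_{\ell^m}\le C\delta^{-\ep/2}\|c\|_{\ell^m}.
\end{equation}

Now let $\pi:\R^n\to\R^m$ be a rotation followed by the coordinate projection. We have
$$\int F\,d(\pi\nu_v)\le\sum_Qc_Q^*\,(\pi\nu)(Q).$$
The integral in \eqref{norm} does not decrease under projection. So duality and \eqref{disc} give
$$\|\nu_v\|_{k,m'}\le C\|\pi\nu_v\|_{k,m'}\le C\delta^{-\ep/2}\|\pi\nu\|_{k,m'}.$$
For a random rotation, $|\pi z|\le\delta$ has probability at most $C(\delta/|z|)^m$. Since $m'-1\le1$, Jensen's inequality and the growth condition yield
\begin{align*}
\mathbb E\,\|\pi\nu\|_{k,m'}^{m'}&\le C\int\Big(\int\min\Big\{1,\frac\delta{|x-y|}\Big\}^m d\nu(y)\Big)^{m'-1}d\nu(x)\\
&\le C\big((k+1)\,\delta^{\min\{b,m\}}\big)^{m'-1}.
\end{align*}
The lemma follows because $(m'-1)/m'=1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $m=\lfloor\beta\rfloor+1$, so that $3\le m\le n$. The right side $b_0$ of \eqref{dimbd} lies in $[m-1,m)$. Suppose that $\dim_HS(f)>b_0$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, there are $b\in(b_0,m)$ and a probability measure $\nu$ carried by $S(f)$ with $\nu(B(x,r))\le C_0r^b$.

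We claim that, for some $d>\beta$ and every $\ep>0$,
\begin{equation}\label{decay}
\|\nu_v\|_{k,p'}\le C\,2^{-k(d/p-\ep)}
\end{equation}
uniformly in $k$ and in the admissible field $v$.

If $p\ge m$, we interpolate between Lemma \ref{proj} and $\sum_Q\nu_v(Q)=1$. This gives \eqref{decay} with $d=b>b_0=\beta$.

If $m-1<p<m$, we write $\frac1p=\frac\vartheta m+\frac{1-\vartheta}{m-1}$, so that $\vartheta=m(p-m+1)/p$. Lemma \ref{proj} in dimensions $m$ and $m-1$ and H\"older's inequality give \eqref{decay} with
$$d=p\Big(\frac{\vartheta b}m+1-\vartheta\Big)=p-(p-m+1)(m-b).$$
In this case $d>\beta$ is equivalent to $b>b_0$. The claim is proved.

By \eqref{wolff} and \eqref{decay}, $\|G_s*\nu_v\|_{L^{p'}}$ is bounded uniformly in $v$. Lemma \ref{dual} and \eqref{osc} then give
$$\int\omega f\,d\nu\le C\|f-\varphi\|_{H^{s,p}}$$
for every Schwartz function $\varphi$. Hence $\omega f=0$ $\nu$-almost everywhere, which contradicts $\nu(S(f))=1$.
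\end{proof}

\section{Endpoint results}\label{endsec}

On the line $s=n/p-1$ no loss in $\delta$ can be afforded. We show that the loss in $\NN(n,p_0)$ disappears at every smaller exponent. This is comparable in purpose to the $\ep$-removal theorem of Tao \cite{Tao} for restriction estimates. The distinction between distant and clustered cubes in the proof is a simple form of Wolff's two-ends reduction \cite{Wol}.

For a sequence $c=(c_Q)_{Q\in\D_k}$ and $\ell\ge2^{-k}$, define
$$T_{k,\ell}\,c(x)=\sup_{|w|\le\ell}\ \sum\big\{|c_Q|:\ \overline Q\cap(x+[-1,1]w)\ne\emptyset\big\}.$$

\begin{lemma}\label{remove}
Assume $\NN(n,p_0)$, and let $1\le p<p_0$. For every power of two $\ell\ge2^{-k}$,
$$\|T_{k,\ell}\,c\|_{L^p}\le C\ell^{n/p}\|c\|_{\ell^p},$$
with $C$ independent of $k$ and $\ell$.
\end{lemma}

\begin{proof}
By scaling we take $\ell=1$, and we write $\delta=2^{-k}$ and $T=T_{k,1}$. The case $p=1$ is immediate, since a cube affects $Tc$ only within a bounded distance.

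For a finite family $\Q\subset\D_k$ and an integer $\lambda\ge1$, let $X(\Q)=\{T\mathbf 1_\Q\ge\lambda\}$. By the Marcinkiewicz theorem for restricted weak type estimates, it suffices to prove that for every $\ep>0$
\begin{equation}\label{rich}
|X(\Q)|\le C_\ep\,\lambda^{4n\ep-p_0}\,\#\Q.
\end{equation}

We begin by recording what the hypothesis gives. For $L\ge\delta$, let $Y_L(\Q)$ be the set of centers of segments of length $8L$ that pass within $32n\delta$ of at least $\lambda$ cubes of $\Q$. Each point of $Y_L(\Q)$ is the center of a cylinder of radius $34n\delta$ and length $100nL$ in which $\bigcup\Q$ has density at least $c\lambda\delta/L$. Rescaling $\NN(n,p_0)$ and using Chebyshev's inequality, we obtain
\begin{equation}\label{Y}
|Y_L(\Q)|\le C_\ep(L/\delta)^\ep L^n\lambda^{-p_0}\,\#\Q.
\end{equation}
Set
$$R=4n\lambda^{2n},\qquad L=R^2\delta,\qquad\rho=2\sqrt n\,R\delta\le L/2.$$
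If $L>1$, then $\delta^{-1}<R^2$, and \eqref{rich} follows from $X(\Q)\subset Y_1(\Q)$. So we assume $L\le1$.

\smallskip
\emph{Reduction to few cubes.} The part of $X(\Q)$ in a unit cube has measure at most one, and it depends only on the members of $\Q$ within a bounded distance. If there are at least $\lambda^n$ such members, the desired bound for this part is trivial. Summing over unit cubes, we may therefore assume that $\#\Q\le\lambda^n$.

\smallskip
\emph{Distant pairs.} Suppose that a segment $x+[-1,1]w$ with $|w|\le1$ meets two closed cubes whose centers are at least $R\delta$ apart. Then $x$ lies within $C/R$ of the line through these centers, and at a bounded distance from them. Over all pairs in $\Q$, such points $x$ fill a set of measure at most
$$C(\#\Q)^2R^{1-n}\le C\lambda^{-n}\,\#\Q.$$
For every other point of $X(\Q)$, the cubes met by its segment all lie in a single ball $B(z,\rho)$ with $z\in R\delta\,\mathbb Z^n$. These balls have bounded overlap. So it remains to prove \eqref{rich} when all cubes of $\Q$ lie in $B(0,\rho)$.

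\smallskip
\emph{One cluster.} Now $X(\Q)\subset B(0,2)$, and $X(\Q)\cap B(0,2L)\subset Y_L(\Q)$. Let $x\in X(\Q)$ with $|x|\ge2L$, and let $y\in B(0,\rho)$ be a point of its segment. Take any $x'=ux/|x|$ with $L\le u\le2L$. The unit vectors
$$e=\frac{x-y}{|x-y|},\qquad e'=\frac{x'-y}{|x'-y|}$$
are both within $2\rho/L$ of $x/|x|$. A point of the segment in $B(0,\rho)$ has the form $y+te$ with $|t|\le2\rho$. Its distance from $y+te'$ is at most $8\rho^2/L=32n\delta$. Moreover, $y+te'$ lies on the line through $x'$ and $y$, within $4L$ of $x'$. Hence $x'\in Y_L(\Q)$.

By polar coordinates, the directions $x/|x|$ of these points form a set of surface measure at most $CL^{-n}|Y_L(\Q)|$. Together with \eqref{Y}, this gives
$$|X(\Q)|\le CL^{-n}|Y_L(\Q)|\le C_\ep R^{2\ep}\lambda^{-p_0}\,\#\Q,$$
which is \eqref{rich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}(ii)]
Let $f=\sum_{k\ge0}P_kf$ be the inhomogeneous Littlewood--Paley decomposition. Fix $k$, and let $c_Q=\sup_Q|P_kf|$ for $Q\in\D_k$. The Plancherel--P\'olya inequality \cite[Chapter 1]{Tri} gives
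$$\|c\|_{\ell^p}\le C2^{kn/p}\|P_kf\|_{L^p}.$$
If $|w|=2^{-i}$ with $i\le k$, then $A_w|P_kf|\le C2^{i-k}T_{k,2^{-i}}\,c$. If $|w|<2^{-k}$, then $A_w|P_kf|\le T_{k,2^{-k}}\,c$. Since $p<n$, \eqref{seg} and Lemma \ref{remove} give
$$\|\K(P_kf)\|_{L^p}\le C\sum_{i=0}^k2^{i-k}2^{-in/p}\|c\|_{\ell^p}\le C2^{k(n/p-1)}\|P_kf\|_{L^p}.$$
Summing over $k$ proves \eqref{endpt}.

By \eqref{osc}, $\omega f\le\sum_{k>N}\K(P_kf)$ for every $N$. Hence $\omega f=0$ almost everywhere when $f\in B^{n/p-1}_{p,1}$. In each case not covered by (i), $B^s_{p,q}$ is contained in this space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{first}]
Part (ii) is Theorem \ref{main} with $s=1$. The necessity in (i) follows from Theorem \ref{besov}(i), because $B^1_{p,\min\{p,2\}}\subset W^{1,p}$.

The remaining statements are local, so we multiply $f$ by a cutoff. By Theorem \ref{besov}(ii) and $\NN(n,\frac{n+2}2)$, it suffices to show that $f\in B^{n/r-1}_{r,1}$ for some $r$ with $n/2<r<(n+2)/2$.

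In (i) we take such an $r$ with $r<p$. Then $f\in W^{1,r}\subset B^{n/r-1}_{r,1}$, since $n/r-1<1$.

In (iii) we take any such $r$. Bernstein's inequality gives $\|P_kg\|_{L^r}\le C2^{kn(1/t-1/r)}\|g\|_{L^t}$ for $1\le t\le r$. Real interpolation between two values of $t$ on either side of $n/2$ yields
$$\sum_{k\ge0}2^{k(n/r-2)}\|P_kg\|_{L^r}\le C\|g\|_{L^{n/2,1}}.$$
We apply this to $g=\nabla f$ and use $\|P_kf\|_{L^r}\le C2^{-k}\|P_k\nabla f\|_{L^r}$ for $k\ge1$.
\end{proof}

\end{document}
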